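\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\IP}{\mathcal{I}_{\text{pow}}}
\newcommand{\IC}{\mathcal{I}_{\text{cur}}}
\newcommand{\IT}{\mathcal{I}_{\text{tmp},\tau}}
\newcommand{\Rtemp}{\tilde{\mathcal{R}}^{(\text{tmp},\tau)}_{\eps,p}}
\newcommand{\Rtaylor}{\tilde{\mathcal{R}}^{(\text{tmp},\tau,TL)}_{\eps,p}}
\newcommand{\Rou}{\tilde{\mathcal{R}}^{(\text{OU})}_{\eps,p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\nr}[1]{\|#1\|_{\rho}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
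\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A.\arabic{alemma}}
\numberwithin{equation}{section}

\begin{document}
\title{Temperature Overloads in Power Grids:\\ Exact Capacity Regions and Finite-Noise Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermal inertia allows a transmission line to absorb short surges of renewable generation. To exploit this, Nesti, Nair and Zwart defined a capacity region through the large deviations decay rate of temperature overloads, and gave an inner bound and a heuristic Taylor approximation for it. We determine the region exactly for Ornstein-Uhlenbeck (OU) injections, for all thermal constants, horizons and mean-reversion rates. It is a polyhedron whose facets are found from a linear differential equation, or from Bessel functions when the rates are equal. For every diffusion in their model we prove a first-order expansion of the decay rate in the thermal constant. It differs from the heuristic one, which can be unsafe. Finally, we remove the small-noise limit. At every noise level and operating point, we determine up to a constant factor the worst overload probability among all diffusions with given bounds on drift and volatility. As a result, the OU polyhedron satisfies the actual chance constraint for all of them once the target probability is small enough.
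\end{abstract}

\section{Introduction}

Wind and solar generation can change appreciably between two dispatch decisions. An operator who fixes the power injections for the next control interval therefore needs to know which choices keep the probability of overheating a line below a given target. Limiting the line currents achieves this, but it wastes capacity, because a conductor needs time to heat up. Limiting the temperatures is more economical. It is also harder, since the temperature is a quadratic functional of the whole history of the current.

Nesti, Nair and Zwart~\cite{NNZ}, following the single-line study~\cite{BNZ}, approached this problem by modeling the injections as small-noise diffusions. Their capacity region consists of the operating points at which the large deviations estimate of the overload probability is at most $p$. They proved that it is convex in the deterministic injections and derived an inner bound for it. They also proposed an approximation that is linear in the thermal constant $\tau$. Three questions remained. The region itself was not computed, even for Ornstein-Uhlenbeck (OU) injections. The linear approximation was a heuristic. And since the estimate is only logarithmically accurate, membership of the region did not imply that the overload probability is at most $p$.

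Our first contribution is the correct expansion in $\tau$ (Theorem~\ref{th:taylor}). It holds under the assumptions of~\cite{NNZ} alone, with no uniqueness or nondegeneracy condition on optimal paths. If $K(t)$ is the running cost of the most likely path to a current overload, the coefficient of $\tau$ is $K(0)+\frac12K(T)$, whereas the heuristic gives $K(T)-K(0)$. For OU injections with rate $\gamma$ and small $\tau$, the heuristic region is unsafe as soon as $\gamma T>\log 2$.

Our second contribution is the exact region for OU injections and arbitrary $\tau$ (Theorem~\ref{th:OU}). It has two linear constraints per line, so it can replace the approximations of~\cite{NNZ} in an optimal power flow (OPF) problem without enlarging that problem. Every diffusion of the model is dominated by an OU process, and the polyhedron of that process is the largest region valid for all the diffusions it dominates.

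Our third contribution concerns the probability itself (Theorem~\ref{th:finite}). Let $\eps$ be the noise level, $\omega$ the OU decay rate of a line, and $\bar\Phi$ the standard normal tail. For every dominated diffusion, the line overheats with probability at most $A\bar\Phi(\sqrt{2\omega/\eps})$, where $A$ depends neither on $\eps$, nor on the operating point, nor on the diffusion. For the OU process the probability is at least $\bar\Phi(\sqrt{2\omega/\eps})$, and we also find its exact asymptotics.

Several lines of earlier work are related to ours. Chance constraints on line flows are treated in~\cite{BCH}, and large deviations of currents are used for simulation in~\cite{WCZ}. Line temperature under random ambient conditions is studied in~\cite{BBL}. Kersulis et al.~\cite{Kersulis} find the most likely wind pattern that overheats a line, in discrete time and at a given operating point, from a quadratic program with a quadratic constraint. Asymptotic approximations of rare chance constraints are developed in~\cite{TSR}, and Fredholm determinant prefactors for rare events of diffusions in~\cite{STGS}. To our knowledge, the bounds of~\cite{NNZ} were the best available for the region studied here.

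We use a number of known ideas. The duality behind Theorem~\ref{th:OU} is that of the trust-region problem~\cite{MS}. The spectral analysis of a filtered squared Gaussian process, including the appearance of Bessel functions, goes back to Kac and Siegert~\cite{KS}. The proof of Theorem~\ref{th:finite} uses Hajek's convex comparison~\cite{Hajek}, the Bou\'e-Dupuis formula~\cite{BD}, and a tail inequality that Gozlan, Madiman, Roberto and Samson~\cite{GMRS} derived from Ehrhard's inequality. Its new ingredient is a stability estimate for the optimal path that is uniform in the operating point (Lemmas~\ref{lm:growth} and~\ref{lm:key}).

Section~\ref{sc:model} recalls the model. Sections~\ref{sc:taylor}, \ref{sc:exact} and~\ref{sc:finite} contain the three results, in the order above. Section~\ref{sc:num} compares the resulting safety margins, and Section~\ref{sc:concl} lists what remains open. The Appendix contains the proofs.

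\section{System Model}\label{sc:model}

\subsection{Line currents and line temperatures}
We use the model of~\cite{NNZ}. The operator sets the injections $\bar\mu=(\mu,\mu_D)\in\R^N$ at time $0$. During $[0,T]$ the injections $\mu_D$ stay constant, and the other $m$ follow a process $X^\eps$ started at $\mu$. Under the DC approximation, the normalized current on line $\ell$ is
\[
Y_\ell^\eps(t)=\nu_\ell+C_\ell(X^\eps(t)-\mu),\qquad \nu=C\mu+C_D\mu_D,
\]
where the matrices $C,C_D$ are determined by the network and $C_\ell$ is the $\ell$-th row of $C$. A line with $C_\ell=0$ carries a constant current, and we leave such lines out. The normalized temperature solves
\begin{equation}\label{eq:ode}
\tau_\ell\,\frac{d\Theta^\eps_\ell}{dt}+\Theta^\eps_\ell=(Y_\ell^\eps)^2,\qquad \Theta_\ell^\eps(0)=\nu_\ell^2 ,
\end{equation}
with thermal constant $\tau_\ell>0$. The overload probabilities of a line and of the network are
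\[
P_\ell=\Prob\Bigl(\max_{t\le T}\Theta^\eps_\ell(t)\ge1\Bigr),\qquad
P=\Prob\Bigl(\max_\ell\max_{t\le T}\Theta^\eps_\ell(t)\ge1\Bigr).
\]

\subsection{Stochastic model for power injections}
The random injections solve
\begin{equation}\label{eq:sde}
dX^\eps=b(X^\eps)\,dt+\sqrt\eps\,L(X^\eps)\,dW,
\end{equation}
where $W$ is a standard Brownian motion in $\R^m$, $b(x)=(b_i(x_i))_i$ and $L(x)=\diag(l_i(x_i))$. All $b_i$ and $l_i$ are Lipschitz and differentiable, $b_i(\mu_i)=0$, and $l_i$ is positive and bounded. The OU process is the case
\begin{equation}\label{eq:OU}
b(x)=D(\mu-x),\quad D=\diag(\gamma_i),\qquad L(x)=\bar L=\diag(\bar l_i).
\end{equation}
We allow any real $\gamma_i$. We say that~\eqref{eq:sde} is \emph{dominated} by~\eqref{eq:OU} if
\begin{equation}\label{eq:dom}
(x-\mu_i)\,b_i(x)\le-\gamma_i(x-\mu_i)^2,\qquad l_i(x)\le\bar l_i\qquad\text{for all $i$ and $x\in\R$.}
\end{equation}
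Every diffusion of the model is dominated by some OU process: one can take $\bar l_i=\sup l_i$ and let $-\gamma_i$ be the Lipschitz constant of $b_i$.

\subsection{Decay rates and capacity regions}
As $\eps\downarrow0$, $X^\eps$ satisfies the Freidlin-Wentzell large deviations principle (LDP) in the uniform topology~\cite[Section 5.6]{DZ}. Its good rate function is
\[
\IP(g)=\int_0^TK_g(t)\,dt,\qquad K_g=\tfrac12|u|^2,\qquad u=L(g)^{-1}(g'-b(g)),
\]
for $g\in H^1$ with $g(0)=\mu$, and $\IP(g)=\infty$ otherwise. We call $u$ the control of $g$, and $f_\ell=\nu_\ell+C_\ell(g-\mu)$ its current.

Let $\psi_\ell^{(a)}$ be the least cost of a path with $f_\ell(T)=a$. For $|\nu_\ell|<1$, the decay rate of a current overload on line $\ell$ is $\psi_\ell=\psi_\ell^{(1)}\wedge\psi_\ell^{(-1)}$~\cite[Lemma III.2]{NNZ}. Let $\omega_\ell$ be the least cost of a path along which the temperature of line $\ell$ is at least $1$ at some time. Put $\IC^*=\min_\ell\psi_\ell$ and $\IT^*=\min_\ell\omega_\ell$. For a target $p\in(0,1)$, the temperature-based capacity region is
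\[
\Rtemp=\{\bar\mu:\ \IT^*(\bar\mu)\ge r\},\qquad r:=\eps\log(1/p).
\]
It was proved in~\cite[Lemma IV.2]{NNZ} that
\begin{equation}\label{eq:LB}
\omega_\ell\ge\psi_\ell^{(\alpha_\ell)}\wedge\psi_\ell^{(-\alpha_\ell)},\qquad
\alpha_\ell^2=\frac{1-\nu_\ell^2e^{-T/\tau_\ell}}{1-e^{-T/\tau_\ell}} .
\end{equation}
When all thermal constants equal $\tau_0$, the heuristic of~\cite[Section IV-C]{NNZ} replaces $\IT^*$ by
\begin{equation}\label{eq:TL}
\IT^{(TL)}=\IC^*+\tau_0\bigl(K_{g_*}(T)-K_{g_*}(0)\bigr),
\end{equation}
where $g_*$ is the optimal path to a current overload. The resulting region is denoted by $\Rtaylor$.

\section{Temperature decay rate for small thermal constants}\label{sc:taylor}

We first move the overload to the end of the interval, and then expand its decay rate in $\tau_\ell$.

\subsection{Large deviations results}
Define a probability measure on $[0,T]$ by
\[
\rho_\ell(dt)=e^{-T/\tau_\ell}\delta_0(dt)+\tau_\ell^{-1}e^{-(T-t)/\tau_\ell}\,dt .
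\]
By~\eqref{eq:ode}, the final temperature along a path is $\int f_\ell^2\,d\rho_\ell$.

\begin{lemma}\label{lm:end}
Let $|\nu_\ell|<1$. Then $\omega_\ell=\min\{\IP(g):\int f_\ell^2\,d\rho_\ell\ge1\}\in(0,\infty)$, and every minimizer satisfies the constraint with equality. Moreover, $\eps\log P_\ell\to-\omega_\ell$ as $\eps\downarrow0$.
\end{lemma}

\subsection{Taylor expansion of the decay rate}
Let $\mathcal M_\ell$ be the set of paths with $|f_\ell(T)|=1$ and cost $\psi_\ell$.

\begin{theorem}\label{th:taylor}
For every diffusion~\eqref{eq:sde} and every line with $|\nu_\ell|<1$, as $\tau_\ell\downarrow0$,
\[
\omega_\ell=\psi_\ell+\tau_\ell\Psi_\ell+o(\tau_\ell),\qquad
\Psi_\ell=\min_{g\in\mathcal M_\ell}\Bigl(K_g(0)+\tfrac12K_g(T)\Bigr)>0 .
\]
Hence, if $\|\nu\|_\infty<1$, then $\IT^*=\IC^*+\min_{\ell:\,\psi_\ell=\IC^*}\tau_\ell\Psi_\ell+o(\max_\ell\tau_\ell)$.
\end{theorem}

Like~\eqref{eq:TL}, this formula requires only the solution of the current problem. The two differ because the optimal control for the temperature drops to zero within a time of order $\tau_\ell$ before $T$. This boundary layer changes the cost at first order, and a formal expansion does not see it.

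\subsection{Explicit computations for OU: Taylor expansion}

\begin{corollary}\label{co:unsafe}
Consider~\eqref{eq:OU} with $D=\gamma I$ and $\gamma>0$. Let $\tau_\ell=\tau_0$ for all $\ell$, and let $\|\nu\|_\infty<1$. Then
\[
\IT^*=\Bigl(1+\frac{1+2e^{-2\gamma T}}{1-e^{-2\gamma T}}\,\gamma\tau_0+o(\tau_0)\Bigr)\IC^*,
\qquad\text{whereas}\qquad \IT^{(TL)}=(1+2\gamma\tau_0)\,\IC^* .
\]
Suppose that $\gamma T>\log2$ and that $\tau_0$ is small enough, and let $p=\exp(-\IT^{(TL)}/\eps)$. Then $\bar\mu\in\Rtaylor$, but $P=p^{a+o(1)}$ as $\eps\downarrow0$, with $a<1$. In particular $P/p\to\infty$.
\end{corollary}

\section{Capacity regions characterization for all thermal constants}\label{sc:exact}

In this section we solve the OU problem, show how to evaluate the solution, and deduce bounds for general diffusions.

\subsection{Exact capacity region for OU}
Consider~\eqref{eq:OU} and put $\sigma_{\ell i}=|C_{\ell i}|\bar l_i$. Let $\cV_\ell$ be the integral operator on $L^2(\rho_\ell)$ with kernel
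\[
R_\ell(s,t)=\sum_i\sigma_{\ell i}^2\int_0^{s\wedge t}e^{-\gamma_i(s+t-2v)}\,dv .
\]
It is the covariance operator of $Y^\eps_\ell/\sqrt\eps$, so it is positive semidefinite and of trace class. Its kernel is positive on $(0,T]^2$. By Jentzsch's theorem, its eigenvalues therefore satisfy $\kappa_{\ell,1}>\kappa_{\ell,2}\ge\dots$, and its first eigenfunction is positive on $(0,T]$. Let $\bar\lambda_\ell=1/\kappa_{\ell,1}$ and $\cD_\ell(\lambda)=\det(I-\lambda\cV_\ell)$. For $0\le\lambda<\bar\lambda_\ell$, define
\[
\varphi_{\ell,\lambda}=(I-\lambda\cV_\ell)^{-1}1,\qquad F_\ell(\lambda)=\int\varphi_{\ell,\lambda}\,d\rho_\ell .
\]

\begin{theorem}\label{th:OU}
For the OU process~\eqref{eq:OU} and all $T,\tau_\ell>0$,
\begin{equation}\label{eq:rate}
\omega_\ell=\sup_{0<\lambda<\bar\lambda_\ell}\frac\lambda2\bigl(1-\nu_\ell^2F_\ell(\lambda)\bigr).
\end{equation}
If $0<|\nu_\ell|<1$, the supremum is attained at the unique root $\lambda_\ell^*$ of $\nu_\ell^2(\lambda F_\ell)'=1$. The minimizer in Lemma~\ref{lm:end} is then unique, and its current is $\nu_\ell\varphi_{\ell,\lambda_\ell^*}$. If $2r<\min_\ell\bar\lambda_\ell$, then
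\begin{equation}\label{eq:region}
\Rtemp=\bigcap_\ell\{\bar\mu:\ |\nu_\ell|\le\delta_\ell^*\},\qquad
(\delta_\ell^*)^2=\max_{2r<\lambda<\bar\lambda_\ell}\frac{1-2r/\lambda}{F_\ell(\lambda)} .
\end{equation}
If $2r=\min_\ell\bar\lambda_\ell$, the same holds with $\delta^*_\ell=0$ on the lines where $\bar\lambda_\ell=2r$. For larger $r$ the region is empty.
\end{theorem}

For $\nu_\ell=0$ we set $\lambda^*_\ell=\bar\lambda_\ell$. We make two remarks. (i) The thresholds $\delta_\ell^*$ do not depend on $\bar\mu$, so they can be computed before the OPF is solved. (ii) The function in~\eqref{eq:rate} is strictly concave in $\lambda$ when $\nu_\ell\ne0$. The one in~\eqref{eq:region} is therefore unimodal, and a line search finds its maximum.

\subsection{Explicit computations for OU: thresholds}
Consider the linear system for $x,q\in\R^m$
\begin{equation}\label{eq:lin}
x'=-Dx+\bar L^2q,\qquad q'=Dq-\frac{\lambda}{\tau_\ell}e^{-(T-t)/\tau_\ell}\,C_\ell^\top(1+C_\ell x),\qquad x(0)=0 .
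\end{equation}
The map $q(0)\mapsto q(T)$ is affine. Let $Q_\ell(\lambda)\in\R^{m\times m}$ be its linear part.

\begin{proposition}\label{pr:explicit}
We have $\cD_\ell(\lambda)=e^{-T\operatorname{tr}D}\det Q_\ell(\lambda)$, and $\bar\lambda_\ell$ is the first positive zero of this function. For $0<\lambda<\bar\lambda_\ell$, $\varphi_{\ell,\lambda}=1+C_\ell x$, where $(x,q)$ is the unique solution of~\eqref{eq:lin} with $q(T)=0$.

In the particular case $D=\gamma I$, put $\sigma_\ell^2=\sum_i\sigma_{\ell i}^2$, $n=2\gamma\tau_\ell$, $\zeta_t=2\sigma_\ell\sqrt{\lambda\tau_\ell}\,e^{-(T-t)/(2\tau_\ell)}$ and
\[
h(t)=\frac{\pi\zeta_T}{2}\bigl(\mathsf J_n(\zeta_t)\mathsf Y_{n-1}(\zeta_T)-\mathsf Y_n(\zeta_t)\mathsf J_{n-1}(\zeta_T)\bigr),
\]
where $\mathsf J,\mathsf Y$ are the Bessel functions of the first and second kind. Then
\[
\cD_\ell(\lambda)=e^{-\gamma T}h(0),\qquad
F_\ell(\lambda)=1+\lambda\sigma_\ell^2\int_0^T\Bigl(\frac1{h(t)}\int_t^Th\,d\rho_\ell\Bigr)^2dt .
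\]
\end{proposition}

\subsection{Inner bound for general diffusions}
From now on, $\omega_\ell^{\rm OU}$ and $\Rou$ denote the rate and the region of Theorem~\ref{th:OU}.

\begin{proposition}\label{pr:compare}
If~\eqref{eq:dom} holds, then $\omega_\ell\ge\omega_\ell^{\rm OU}$ for all $\ell$, so $\Rou\subseteq\Rtemp$. If both inequalities in~\eqref{eq:dom} are reversed, so are the conclusions.
\end{proposition}

The OU process dominates itself. Thus $\Rou$ is exactly the intersection of the capacity regions of all diffusions satisfying~\eqref{eq:dom}.

\section{Overload probabilities at a fixed noise level}\label{sc:finite}

So far we have only discussed decay rates. We now return to the constraint $P\le p$.

\subsection{Uniform bounds for general diffusions}
Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$.

\begin{theorem}\label{th:finite}
For each line there is a finite constant $A_\ell$, depending only on $C_\ell$, $D$, $\bar L$, $\tau_\ell$ and $T$, with the following property. For all $\eps>0$, all $|\nu_\ell|<1$ and all diffusions~\eqref{eq:sde} satisfying~\eqref{eq:dom},
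\[
P_\ell\le A_\ell\,\bar\Phi\Bigl(\sqrt{2\omega_\ell^{\rm OU}/\eps}\Bigr).
\]
For the OU process itself, $P_\ell\ge\bar\Phi\bigl(\sqrt{2\omega_\ell^{\rm OU}/\eps}\bigr)$.
\end{theorem}

The union bound and the inequality $\bar\Phi(x)\le e^{-x^2/2}\min\{1,1/(x\sqrt{2\pi})\}$, valid for $x>0$, give the following guarantee.

\begin{corollary}\label{co:safe}
Let $A=\sum_\ell A_\ell$ and assume~\eqref{eq:dom}. For all $\eps>0$, $p\in(0,1)$ and $\bar\mu\in\Rou$,
\[
P\le \frac{A\,p}{\sqrt{4\pi\log(1/p)}} .
\]
In particular, $P\le p$ on $\Rou$ whenever $p\le e^{-A^2/(4\pi)}$. For every $p$, we have $P\le p$ on $\tilde{\mathcal R}^{(\text{\rm OU})}_{\eps,p/A}$.
\end{corollary}

We make two remarks. (i) The order $p/\sqrt{\log(1/p)}$ is optimal as $p\downarrow0$, since the OU process has $P\ge\bar\Phi(\sqrt{2\log(1/p)})$ on the boundary of $\Rou$. (ii) Some restriction on $p$ is needed for $\Rou$ to be safe. Indeed, consider the OU process with $D=\gamma I$, $\gamma>0$, and let $T\to\infty$ with $\eps$ fixed. Then $P\to1$, while $\omega_\ell\ge\psi_\ell\ge\gamma(1-|\nu_\ell|)^2/\sigma_\ell^2$.

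\subsection{Explicit computations for OU: prefactors}
We do not evaluate $A_\ell$. For OU injections, the next result gives a fully explicit bound, with a larger prefactor when $\eps$ is small, together with the exact asymptotics. Put
\[
\Pi_\ell=\prod_{j\ge2}(1-\kappa_{\ell,j}/\kappa_{\ell,1})^{-1/2}=\bigl(-\bar\lambda_\ell\cD_\ell'(\bar\lambda_\ell)\bigr)^{-1/2}.
\]

\begin{proposition}\label{pr:prefactor}
Consider~\eqref{eq:OU} and let $|\nu_\ell|<1$. For all $\eps>0$,
\begin{equation}\label{eq:cert}
P_\ell\le e\,\Pi_\ell\Bigl\lceil\frac{\lambda_\ell^*T}{2\tau_\ell\eps}\Bigr\rceil e^{-\omega_\ell/\eps}.
\end{equation}
As $\eps\downarrow0$, we have $P_\ell\sim2\Pi_\ell\bar\Phi(\sqrt{2\omega_\ell/\eps})$ if $\nu_\ell=0$, and otherwise
\begin{equation}\label{eq:sharp}
P_\ell\sim\frac{\sqrt\eps\;e^{-\omega_\ell/\eps}}{\lambda_\ell^*|\nu_\ell|\sqrt{\pi\,\cD_\ell(\lambda_\ell^*)\,(\lambda F_\ell)''(\lambda_\ell^*)}} .
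\end{equation}
\end{proposition}

\section{Numerics}\label{sc:num}

We compare the safety margins, that is, the smallest admissible values of $1-|\nu_\ell|$, for $D=\gamma I$ and small $r$. By~\cite{NNZ}, the current-based margin is $\eta_\ell=(r\sigma_\ell^2(1-e^{-2\gamma T})/\gamma)^{1/2}$. The inner bound~\eqref{eq:LB} needs the margin $(1-e^{-T/\tau_\ell})\eta_\ell+O(r)$, and the heuristic~\eqref{eq:TL} uses $\eta_\ell/\sqrt{1+2\gamma\tau_\ell}$.

For the exact margin, let
\[
v_\ell=F_\ell'(0)=\sigma_\ell^2\int_0^T\Bigl(\frac{e^{-\gamma s}-e^{-s/\tau_\ell}}{1-\gamma\tau_\ell}\Bigr)^2ds .
\]
Jensen's inequality for the spectral measure of $\cV_\ell$ gives $F_\ell(\lambda)\ge1/(1-\lambda v_\ell)$, hence $\delta_\ell^*\le1-\sqrt{2rv_\ell}$. Taking $\lambda=\sqrt{2r/v_\ell}$ in~\eqref{eq:region} then shows that $1-\delta_\ell^*=\sqrt{2rv_\ell}+O(r)$.

We take $\gamma=1$ and $\tau_\ell=1/2$, with time in hours, as in the 118-bus study of~\cite{NNZ}. With $y=1-e^{-T}$, the ratio $(1-\delta^*_\ell)/\eta_\ell$ then tends to $y\sqrt{(8-6y)/(6-3y)}$ as $r\downarrow0$, on any network. Table~\ref{tab} lists the values. For a 15-minute interval, the exact margin is 37\% smaller than that of the inner bound. The heuristic is very conservative on short intervals, and its margin is too small at $T=2$.

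\begin{table}[h]
\centering
\caption{Safety margin divided by the current-based margin, in the limit $r\downarrow0$.}\label{tab}
\begin{tabular}{lcccc}
\toprule
$T$ (hours) & $1/12$ & $1/4$ & $1$ & $2$\\
\midrule
Inner bound~\eqref{eq:LB} & 0.154 & 0.393 & 0.865 & 0.982\\
Heuristic~\eqref{eq:TL} & 0.707 & 0.707 & 0.707 & 0.707\\
Exact region~\eqref{eq:region} & 0.091 & 0.247 & 0.640 & 0.786\\
\bottomrule
\end{tabular}
\end{table}

\section{Concluding remarks}\label{sc:concl}

For OU injections, the temperature-based capacity region is a computable polyhedron and needs no approximation. For small targets, the same polyhedron enforces the actual chance constraint at any noise level and for any dominated diffusion.

For an individual nonlinear diffusion our results are less complete. They give its decay rate to first order in $\tau$ and compare it with OU rates for all $\tau$, but they do not give it exactly. We also do not know whether Theorem~\ref{th:finite} holds with the diffusion's own rate in place of $\omega_\ell^{\rm OU}$ and a constant depending on the diffusion. Good numerical values of $A_\ell$ would be useful in practice.

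\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We fix a line, drop the index $\ell$, and write $c=C_\ell$. The norm and inner product of $L^2(\rho)$ are $\nr{\cdot}$ and $\ip\cdot\cdot$. The norm of a control in $L^2([0,T];\R^m)$ is $\|\cdot\|_2$. We put $E_s(t)=e^{-(T-t)/s}$ for $s>0$, so that $\rho$ has density $E_\tau/\tau$ on $(0,T]$. Replacing $(c,\nu)$ by $(-c,-\nu)$ leaves the temperature unchanged.

For a function $z$ with $z(0)=0$ and for $d\in[0,T]$, let $z^d(t)=z((t-d)_+)$ be its delay by $d$. By~\eqref{eq:ode},
\begin{equation}\label{eq:delay}
\text{the current $\nu+z$ produces the temperature $\nr{\nu+z^d}^2$ at time $T-d$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lm:end}]
We use the time shift of~\cite[Lemma III.2]{NNZ}. Since $b(\mu)=0$, delaying $g-\mu$ does not increase the cost. By~\eqref{eq:delay}, we may therefore require the overload to occur at time $T$. The infimum is finite because $c\ne0$, and it is attained because $\IP$ is good. It is positive because only the constant path has zero cost. If $\nr f>1$, multiplying the control by a number slightly below $1$ gives a cheaper feasible path. So minimizers have $\nr f=1$.

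The overload event is closed, which gives the LDP upper bound. For the lower bound, take a minimizer $g$ and let $g_s=\mu+s(g-\mu)$. The final temperature of $g_s$ is convex in $s$, is below $1$ at $s=0$, and equals $1$ at $s=1$. So for $s>1$ the path $g_s$ lies in the open set $\{\nr f>1\}$. Finally, $\IP(g_s)\to\omega$ as $s\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:taylor}]
For functions $f$ with uniformly bounded Lipschitz constants,
\begin{equation}\label{eq:mean}
\int f\,d\rho=f(T)-\int_0^Tf'E_\tau\,dt,\qquad
0\le\nr f^2-\Bigl(\int f\,d\rho\Bigr)^2\le\nr{f-f(T)}^2=O(\tau^2).
\end{equation}

\emph{Step 1: optimality conditions.} Let $g$ minimize $\IP$ subject to $\nr f\ge1$. We include the case $\tau=0$, where $\rho=\delta_T$ and the minimizers form $\mathcal M$. Let $u$ be the control of $g$, and put
\[
q=L(g)^{-1}u,\qquad a_i=b_i'(g_i)+l_i'(g_i)u_i .
\]
The derivatives $b_i',l_i'$ are bounded. By dominated convergence, the derivative of $\IP$ in a direction $\eta\in H^1$ with $\eta(0)=0$ is $\sum_i\int q_i(\eta_i'-a_i\eta_i)\,dt$. This linear functional is nonnegative whenever $\ip f{c\eta}>0$, so it equals $\lambda\ip f{c\eta}$ for some $\lambda\ge0$. Hence $q$ is absolutely continuous, $g'=b(g)+L(g)^2q$ is continuous, and
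\begin{align}
q_i'&=-a_iq_i-\lambda c_ifE_\tau/\tau,& q(T)&=0 &&(\tau>0),\label{eq:EL}\\
q_i'&=-a_iq_i,& q(T)&=\lambda f(T)c^\top &&(\tau=0).\label{eq:EL0}
\end{align}
Here $\lambda>0$, since otherwise $u=0$.

Take $g_*\in\mathcal M$, with associated $f_*,q_*,\lambda_*$, and write $K=K_{g_*}$. We may assume $f_*(T)=1$. By~\eqref{eq:EL0}, the function
\[
q_*\cdot g_*'-K=q_*\cdot b(g_*)+\tfrac12|L(g_*)q_*|^2
\]
has zero derivative. Since $b(\mu)=0$, its value is $K(0)$. Evaluating it at $T$ gives $\lambda_*f_*'(T)=K(0)+K(T)$. Define
\[
w=L(g_*(T))^2q_*(T),\qquad k=q_*(T)\cdot w=\lambda_*\,cw=2K(T)>0,\qquad \chi_*=\frac12+\frac{f_*'(T)}{cw}.
\]
Then
\begin{equation}\label{eq:chi}
k\bigl(\chi_*-\tfrac34\bigr)=\lambda_*f_*'(T)-\tfrac k4=K(0)+\tfrac12K(T).
\end{equation}

\emph{Step 2: a perturbation.} For fixed $\chi\in\R$, define $\eta$ by $\eta(0)=0$ and $\eta'=(\chi\sqrt\tau E_{\sqrt\tau}-E_\tau)w$. Then $\eta'$ is bounded, $\|\eta'\|_{L^1}=O(\tau)$, $\|\eta\|_{L^1}=O(\tau^{3/2})$, and
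\[
\eta(T)=\tau(\chi-1)w+o(\tau),\qquad \int_0^T\eta'E_\tau\,dt=-\frac\tau2w+o(\tau),\qquad
\int_0^Tq_*\cdot\eta'\,dt=\tau k(\chi-1)+o(\tau).
\]
The integrand of $\IP$ is locally Lipschitz in the position and quadratic in the velocity. So, for uniformly Lipschitz paths $g$ that converge uniformly to $g_*$ as $\tau\downarrow0$,
\begin{align}
\IP(g\pm\eta)&=\IP(g)\pm\int_0^Tq\cdot\eta'\,dt+\frac12\int_0^T|L(g)^{-1}\eta'|^2dt+O(\|\eta\|_{L^1})\notag\\
&=\IP(g)\pm\int_0^Tq\cdot\eta'\,dt+\frac{\tau k}4+o(\tau).\label{eq:pert}
\end{align}

\emph{Step 3: upper bound.} By~\eqref{eq:mean}, $\int(f_*+c\eta)\,d\rho=1+\tau(\chi-\chi_*)cw+o(\tau)$. If $\chi>\chi_*$, the path $g_*+\eta$ thus overheats the line for small $\tau$. By~\eqref{eq:pert}, its cost is $\psi+\tau k(\chi-\frac34)+o(\tau)$. Letting $\chi\downarrow\chi_*$ and using~\eqref{eq:chi}, we obtain
\begin{equation}\label{eq:limsup}
\limsup_{\tau\downarrow0}\frac{\omega-\psi}\tau\le\inf_{g\in\mathcal M}\Bigl(K_g(0)+\tfrac12K_g(T)\Bigr).
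\end{equation}

\emph{Step 4: shape of the minimizers.} Take any sequence $\tau\downarrow0$ and minimizers $g_\tau$, with associated $f_\tau,q_\tau,\lambda_\tau$. By~\eqref{eq:limsup} and goodness, a subsequence converges uniformly to a path $g_*$ of cost at most $\psi$. Since $\nr{f_\tau}=1$, we have $|f_*(T)|=1$, so $g_*\in\mathcal M$. Again assume $f_*(T)=1$. Solving~\eqref{eq:EL} gives
\[
q_{\tau,i}(t)=\lambda_\tau c_i\int_{(t,T]}\exp\Bigl(\int_t^sa_i\Bigr)f_\tau(s)\,\rho(ds).
\]
The $a_i$ are bounded in $L^1$, so the exponential is bounded above and away from zero. Also, $f_\tau\ge\frac12$ on a fixed neighborhood of $T$, and the $\rho$-mass of this neighborhood tends to $1$. Hence the integral is bounded, and it is bounded away from zero for $t\le T/2$. As $q_\tau$ is bounded in $L^2$, the multipliers $\lambda_\tau$ are bounded. It follows that $q_\tau$, $g_\tau'$ and the $a_i$ are uniformly bounded.

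Now~\eqref{eq:mean} gives $\int f_\tau\,d\rho=1+O(\tau^2)$ and $f_\tau(t)=1+O(\tau+T-t)$. The function $\bar q_\tau=q_\tau+\lambda_\tau c^\top E_\tau$ therefore has derivative
\[
\bar q_{\tau,i}'=-a_iq_{\tau,i}+\lambda_\tau c_i(1-f_\tau)E_\tau/\tau=O(1).
\]
Along a further subsequence, $\bar q_\tau$ converges uniformly. Passing to the limit in the integrated form of $g_\tau'=b(g_\tau)+L(g_\tau)^2q_\tau$ identifies the limit as $q_*$. Since $\bar q_\tau(T)=\lambda_\tau c^\top$, we conclude that, uniformly on $[0,T]$,
\begin{equation}\label{eq:layer}
q_\tau=q_*-q_*(T)E_\tau+o(1),\qquad g_\tau'=g_*'-wE_\tau+o(1).
\end{equation}

\emph{Step 5: lower bound.} By~\eqref{eq:mean} and~\eqref{eq:layer}, $f_\tau(T)=1+\tau(f_*'(T)-\frac12cw)+o(\tau)$. The path $g_\tau-\eta$ thus has final current $1+\tau(\chi_*-\chi)cw+o(\tau)$. If $\chi<\chi_*$, its cost is at least $\psi$ for small $\tau$. By~\eqref{eq:layer}, $\int q_\tau\cdot\eta'\,dt=\tau k(\chi-\frac12)+o(\tau)$, so~\eqref{eq:pert} yields
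\[
\psi\le\IP(g_\tau-\eta)=\omega-\tau k\bigl(\chi-\tfrac34\bigr)+o(\tau).
\]
Let $\chi\uparrow\chi_*$. We have shown that every sequence $\tau\downarrow0$ has a subsequence along which $\liminf(\omega-\psi)/\tau\ge K_{g_*}(0)+\frac12K_{g_*}(T)$ for some $g_*\in\mathcal M$. Together with~\eqref{eq:limsup}, this proves the expansion and shows that the infimum is attained. It is positive because $k>0$. The statement on $\IT^*$ follows by minimizing over the finitely many lines.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:unsafe}]
By~\eqref{eq:EL0}, $K_g(t)$ is proportional to $e^{2\gamma t}$ for $g\in\mathcal M$. Its integral is $\psi$, so
\[
K_g(T)=\frac{2\gamma\psi}{1-e^{-2\gamma T}},\qquad K_g(0)=e^{-2\gamma T}K_g(T).
\]
This gives both formulas. We have $(1+2e^{-2\gamma T})/(1-e^{-2\gamma T})<2$ exactly when $\gamma T>\log2$. In that case $a=\IT^*/\IT^{(TL)}<1$ for small $\tau_0$, and Lemma~\ref{lm:end} gives $P=p^{a+o(1)}$.
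\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:OU}]
A control $u$ produces the current $\nu+\cG u$, where
\[
\cG u(t)=\int_0^tce^{-D(t-s)}\bar Lu(s)\,ds,\qquad
\cG^*f(t)=\int_{(t,T]}\bar Le^{-D(s-t)}c^\top f(s)\,\rho(ds),\qquad \cG\cG^*=\cV .
\]
For $0<\lambda<\bar\lambda$, let $u_\lambda=\lambda\nu\cG^*\varphi_\lambda$. Then $\nu+\cG u_\lambda=\nu\varphi_\lambda$ and $\|u_\lambda\|_2^2=\lambda\nu^2\ip{\varphi_\lambda}{\varphi_\lambda-1}$. Completing the square gives, for every $u$ and with $v=u-u_\lambda$,
\begin{equation}\label{eq:square}
\frac12\|u\|_2^2-\frac\lambda2\bigl(\nr{\nu+\cG u}^2-1\bigr)
=\frac\lambda2\bigl(1-\nu^2F(\lambda)\bigr)+\frac12\bigl(\|v\|_2^2-\lambda\nr{\cG v}^2\bigr).
\end{equation}
The last term is positive unless $v=0$. By Lemma~\ref{lm:end}, this proves ``$\ge$'' in~\eqref{eq:rate} for $|\nu|<1$.

Let $e_1\ge0$ be the normalized first eigenfunction of $\cV$. By the spectral theorem, $(\lambda F)'=\nr{\varphi_\lambda}^2$. Since $\ip1{e_1}>0$, this function increases strictly from $1$ to $\infty$ on $[0,\bar\lambda)$. For $0<|\nu|<1$, the root $\lambda^*$ therefore exists and is unique. The control $u_*=u_{\lambda^*}$ has current $f_*=\nu\varphi_{\lambda^*}$ with $\nr{f_*}=1$. By~\eqref{eq:square}, it attains the bound and is the only minimizer.

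For $\nu=0$ we minimize $\frac12\|u\|_2^2$ subject to $\nr{\cG u}=1$. The minimum is $\bar\lambda/2$, in agreement with~\eqref{eq:rate}. The minimizers are $\pm u_*$, where $u_*=\bar\lambda\cG^*e_1$ has current $f_*=e_1$. For $|\nu|\ge1$, both sides of~\eqref{eq:rate} vanish, because $F\ge1$.

So for $\nu\ne0$ we have $\omega\ge r$ if and only if $\nu^2\le(1-2r/\lambda)/F(\lambda)$ for some $\lambda\in(0,\bar\lambda)$. For $\nu=0$ the condition is $2r\le\bar\lambda$. This gives the region. The maximum in~\eqref{eq:region} is attained, since the function tends to $0$ at both ends of the interval.
\end{proof}

For later use, note that for all $|\nu|<1$ we have $u_*=\lambda^*\cG^*f_*$, $f_*=\nu+\cG u_*$ and $\nr{f_*}=1$. Consequently, for every $u$ and with $v=u-u_*$,
\begin{equation}\label{eq:square2}
\frac12\|u\|_2^2-\frac{\lambda^*}2\bigl(\nr{\nu+\cG u}^2-1\bigr)=\omega^{\rm OU}+\frac12\bigl(\|v\|_2^2-\lambda^*\nr{\cG v}^2\bigr)\ge\omega^{\rm OU}.
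\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:explicit}]
The determinant formula is of Gelfand-Yaglom type~\cite{GY}. Put $s_i(t)=\sinh(\gamma_it)/\gamma_i$, read as $t$ if $\gamma_i=0$. Then
\[
R(t,s)=\sum_i\sigma_i^2\bigl(s_i(t)e^{-\gamma_is}-1_{\{s<t\}}s_i(t-s)\bigr).
\]
Thus $\cV=\sum_iy_i\ip{z_i}\cdot-\mathcal U$, where $y_i=c_i\bar l_i^2s_i$, $z_i(s)=c_ie^{-\gamma_is}$, and $\mathcal U$ is a Volterra operator. This identity shows that $\mathcal U$ is of trace class. It has no nonzero eigenvalue, so $\det(I+\lambda\mathcal U)=1$. Therefore
\[
\cD(\lambda)=\det\bigl(\delta_{ij}-\lambda\ip{z_i}{(I+\lambda\mathcal U)^{-1}y_j}\bigr)_{i,j\le m}.
\]
Now solve the homogeneous version of~\eqref{eq:lin} with $q_i(0)=\delta_{ij}$. Then $x_i''=\gamma_i^2x_i-\lambda\bar l_i^2c_i(cx)E_\tau/\tau$, which gives $cx=y_j-\lambda\mathcal U(cx)$. Also $e^{-\gamma_iT}q_i(T)=\delta_{ij}-\lambda\ip{z_i}{cx}$. The matrix above is therefore $e^{-DT}Q(\lambda)$.

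For $\lambda<\bar\lambda$, $Q(\lambda)$ is invertible, so~\eqref{eq:lin} has a unique solution with $q(T)=0$. It satisfies $\bar Lq=\lambda\cG^*(1+cx)$ and $cx=\cG\bar Lq$. Hence $1+cx=\varphi_\lambda$.

If $D=\gamma I$, the kernel is that of the case $m=1$, $c=1$, $\bar L=\sigma$, which we now assume. Bessel's equation, the Wronskian identity $\mathsf J_n\mathsf Y_{n-1}-\mathsf J_{n-1}\mathsf Y_n=2/(\pi\zeta)$, and the relation $\zeta\mathsf C_n'+n\mathsf C_n=\zeta\mathsf C_{n-1}$ for $\mathsf C=\mathsf J,\mathsf Y$ give
\[
h''=(\gamma^2-\lambda\sigma^2E_\tau/\tau)h,\qquad h(T)=1,\qquad h'(T)=-\gamma .
\]
For the homogeneous solution with $q(0)=1$, the function $hx'-h'x$ is constant. Its values at $0$ and $T$ are $\sigma^2h(0)$ and $\sigma^2q(T)$, so $Q(\lambda)=h(0)$.

As $\lambda\downarrow0$, $h\to e^{\gamma(T-t)}>0$. When $\lambda$ increases, a first zero of $h$ can appear only at $t=0$, because an interior one would be a double zero. Thus $h>0$ for $\lambda<\bar\lambda$. For $x=\varphi_\lambda-1$, the function $hx'-h'x$ vanishes at $T$ and has derivative $-\lambda\sigma^2hE_\tau/\tau$. Hence $(x/h)'=\lambda\sigma^2h^{-2}\int_t^Th\,d\rho$. Integrating $F-1=\int(x/h)\,h\,d\rho$ by parts gives the formula for $F$.
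\end{proof}

In the remaining proofs we assume $\nu\ge0$ and $c_i>0$ for all $i$. To arrange this, reverse the line if necessary, reflect $X_i$ about $\mu_i$ if $c_i<0$, and discard $X_i$ if $c_i=0$. These operations preserve~\eqref{eq:dom} and its reverse. The kernel of $\cG$ is then nonnegative. We have $f_*\ge0$, by the Neumann series for $\varphi_\lambda$ if $\nu>0$, and hence $u_*\ge0$.

\begin{proof}[Proof of Proposition~\ref{pr:compare}]
We may assume $\nu<1$. Under~\eqref{eq:dom}, a path with control $u$ satisfies $|g_i-\mu_i|'\le-\gamma_i|g_i-\mu_i|+\bar l_i|u_i|$ almost everywhere. So $|f|\le\nu+\cG\bar u$, where $\bar u=(|u_i|)_i$ has the same cost as $u$. This gives $\omega\ge\omega^{\rm OU}$.

Under the reversed inequalities, apply the control $u_*\ge0$. Since $b_i$ is Lipschitz and $b_i(\mu_i)=0$, the path satisfies $g_i\ge\mu_i$. Hence $g_i'\ge-\gamma_i(g_i-\mu_i)+\bar l_iu_{*,i}$. Thus $f\ge f_*\ge0$, and $\omega\le\omega^{\rm OU}$.
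\end{proof}

From here on, $\nu\in[0,1)$, $\omega=\omega^{\rm OU}$ and $\lambda=\lambda^*\in(0,\bar\lambda]$. The letters $k,k_0,k_1$ denote positive constants that depend only on $c,D,\bar L,\tau,T$, and $k$ may change from line to line. They do not depend on $\nu$ or $\eps$.

\begin{alemma}\label{lm:growth}
(i) We have $\|f_*\|_\infty+\|f_*'\|_\infty\le k$, and $\int_0^su_{*,i}^2\,dt\ge\lambda^2s/k$ for all $i$ and $s\le T$.

(ii) For every control $u\ge0$,
\[
\lambda\nr{\nu+\cG u}-\tfrac12\|u\|_2^2\le\lambda-\omega-k_0\|u-u_*\|_2^2 .
\]
\end{alemma}

\begin{proof}
Let $\alpha=\ip1{e_1}\in(0,1]$. We first show that $\ip{f_*}{e_1}\ge\alpha$. This is clear for $\nu=0$. For $\nu>0$, it follows from $\ip{f_*}{e_1}=\alpha\nu/(1-\lambda\kappa_1)$ and $1=\nr{f_*}\le\nu/(1-\lambda\kappa_1)$.

(i) From $f_*=\nu+\lambda\cV f_*$ and $\nr{f_*}=1$ we get $\|f_*\|_\infty\le k$. So $u_*/\lambda=\cG^*f_*$ and its derivative are bounded by $k$, and then so is $f_*'$. Since $e_1$ is bounded and $e_1(0)=0$,
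\[
\alpha\le\ip{f_*}{e_1}\le\|e_1\|_\infty\int_{(0,T]}f_*\,d\rho\le k\,u_{*,i}(0)/\lambda .
\]
Thus $u_{*,i}\ge\lambda/k$ on an interval $[0,1/k]$, which proves (i).

(ii) Put $f=\nu+\cG u\ge0$, $y=\nr f$ and $v=u-u_*$. By~\eqref{eq:square2},
\[
\lambda-\omega-\bigl(\lambda y-\tfrac12\|u\|_2^2\bigr)=\tfrac12\|v\|_2^2-\tfrac\lambda2\bigl(\nr{\cG v}^2-(y-1)^2\bigr).
\]
As $\lambda\kappa_1\le1$, it suffices to find $k_0\le\frac18$ such that
\begin{equation}\label{eq:gap}
\nr{\cG v}^2-(y-1)^2\le(1-2k_0)\kappa_1\|v\|_2^2 .
\end{equation}
If $y\ge3$, then $\nr{\cG v}\le y+1\le2(y-1)$. The left side is then at most $\frac34\nr{\cG v}^2$, and~\eqref{eq:gap} follows.

Let $y\le3$ and $j=(f+f_*)/(y+1)$. Then $y-1=\ip j{\cG v}$, $\nr j\le1$ and $\ip j{e_1}\ge\alpha/4$. Write $v=v_1\cG^*e_1/\sqrt{\kappa_1}+v_\perp$ with $v_\perp\perp\cG^*e_1$. We obtain $|y-1|\ge\sqrt{\kappa_1}(\alpha|v_1|/4-\|v_\perp\|_2)$, and hence
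\[
\|v\|_2^2\le k\bigl(\|v_\perp\|_2^2+(y-1)^2\bigr).
\]
Together with $\nr{\cG v}^2\le\kappa_1\|v\|_2^2-(\kappa_1-\kappa_2)\|v_\perp\|_2^2$, this gives~\eqref{eq:gap}.
\end{proof}

For a continuous path $w$ in $\R^m$ with $w(0)=0$, put $\tilde w_i(t)=\int_0^te^{\gamma_is}dw_i(s)$, defined by integration by parts. Let
\[
S(w)(t)=\sum_i\sigma_ie^{-\gamma_it}\max_{s\le t}\bigl(\tilde w_i(t)-\tilde w_i(s)\bigr),\qquad
\Gamma(w)=\max_{0\le d\le T}\nr{\nu+S(w)^d}.
\]
Each $S(w)(t)$ is nonnegative and convex in $w$, so $\Gamma$ is convex. It is also Lipschitz for the uniform norm. Let $Z(t)=\sum_i\sigma_ie^{-\gamma_it}\tilde W_i(t)$, so that the OU current is $\nu+\sqrt\eps Z$.

\begin{alemma}\label{lm:key}
For all $\eps>0$, with $U=\int_0^\cdot u\,dt$,
\[
\Ex\sup_{u\in L^2}\Bigl(\lambda\Gamma(U+\sqrt\eps W)-\tfrac12\|u\|_2^2\Bigr)\le\lambda-\omega+k_1\eps .
\]
\end{alemma}

\begin{proof}
Fix $W$ and $u$. Replacing each $u_i$ by $|u_i|$ does not decrease $S$, so assume $u\ge0$. Put $w=U+\sqrt\eps W$. Let $d$ attain the maximum in $\Gamma(w)$, and let $s_i$ minimize $\tilde w_i$ on $[0,T]$. For every $t$,
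\[
\max_{s\le t}\bigl(\tilde w_i(t)-\tilde w_i(s)\bigr)\le\tilde w_i(t)-\tilde w_i(s_i)
\le\int_0^te^{\gamma_is}u_i(s)1_{\{s>s_i\}}\,ds+\sqrt\eps\,\tilde W_i(t)+\sqrt\eps\,|\tilde W_i(s_i)| .
\]
Define $\hat u_i(t)=u_i(t-d)1_{\{t>d+s_i\}}$ and $\hat f=\nu+\cG\hat u$. Then $\hat u\ge0$, $\|\hat u\|_2\le\|u\|_2$, and
\begin{equation}\label{eq:G1}
\Gamma(w)\le\nr{\hat f+\sqrt\eps Z^d}+k\sqrt\eps\sum_i|\tilde W_i(s_i)| .
\end{equation}
Put $\Delta=\|\hat u-u_*\|_2$. The control $\hat u_i$ vanishes up to time $(d+s_i)\wedge T\ge(d+s_i)/2$. So Lemma~\ref{lm:growth}(i) gives
\begin{equation}\label{eq:G2}
\lambda^2\Bigl(d+\sum_is_i\Bigr)\le k\Delta^2,\qquad\text{and in particular}\qquad \lambda d\le\lambda\sqrt{Td}\le k\Delta .
\end{equation}

For any $z\in L^2(\rho)$,
\begin{equation}\label{eq:G3}
\nr{\hat f+z}\le\nr{\hat f}+\ip{f_*}z+2\nr z\bigl(\nr{\hat f-f_*}+\nr z\bigr).
\end{equation}
Indeed, let $j$ be the unit vector in the direction of $\hat f+z$, or $j=f_*$ if $\hat f+z=0$. Then $\nr{\hat f+z}\le\nr{\hat f}+\ip jz$, and $\nr{j-f_*}\le2\nr{\hat f+z-f_*}$ because $\nr{f_*}=1$.

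We apply~\eqref{eq:G3} with $z=\sqrt\eps Z^d$. Here $\nr{\hat f-f_*}\le k\Delta$. Moreover $|\ip{f_*}{Z^d-Z}|\le kd\|Z\|_\infty$, since $f_*E_\tau$ and its derivative are bounded by $k$. Combining~\eqref{eq:G1}--\eqref{eq:G3} with Lemma~\ref{lm:growth}(ii) for $\hat u$, and using $\lambda\le\bar\lambda$, we get
\begin{align*}
\lambda\Gamma(w)-\tfrac12\|u\|_2^2\le{}&\lambda-\omega-k_0\Delta^2+\lambda\sqrt\eps\ip{f_*}Z\\
&+k\sqrt\eps\|Z\|_\infty\Delta+k\eps\|Z\|_\infty^2+k\lambda\sqrt\eps\sum_i|\tilde W_i(s_i)| .
\end{align*}
One half of $k_0\Delta^2$ absorbs the term linear in $\Delta$, at the price of $k\eps\|Z\|_\infty^2$. To the other half we apply~\eqref{eq:G2}. The right side is then at most
\[
\lambda-\omega+\lambda\sqrt\eps\ip{f_*}Z+k\eps\|Z\|_\infty^2+\sum_i\max_{s\le T}\Bigl(k\lambda\sqrt\eps\,|\tilde W_i(s)|-\lambda^2s/k\Bigr),
\]
which does not depend on $u$.

We have $\Ex\ip{f_*}Z=0$ and $\Ex\|Z\|_\infty^2\le k$. The process $\tilde W_i(s)$ is a Brownian motion $B$ evaluated at the time $\int_0^se^{2\gamma_iv}dv\le ks$. For $a,a'>0$, the variable $\sup_t(aB_t-a't)$ is exponential with mean $a^2/(2a')$, so $\Ex\sup_t(a|B_t|-a't)\le a^2/a'$. In our case the factors $\lambda^2$ cancel, and each maximum has mean at most $k\eps$.
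\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
Put $\beta=\sqrt{2\omega/\eps}$ and $G(w)=\lambda(\Gamma(\sqrt\eps w)-1)/\eps$. The function $G$ is continuous, convex and bounded below.

\emph{Step 1: reduction to Brownian motion.} Let $M_i=\int a_i\,dW_i$, where $a_i=\operatorname{sgn}(X_i^\eps-\mu_i)\,l_i(X_i^\eps)/\bar l_i\in[-1,1]$. Apply Tanaka's formula to $e^{\gamma_it}|X_i^\eps-\mu_i|$. Its drift is nonpositive by~\eqref{eq:dom}. The local time is constant on $[s,t]$, where $s$ is the last zero of $X_i^\eps-\mu_i$ in $[0,t]$. Therefore
\[
|X_i^\eps(t)-\mu_i|\le\sqrt\eps\,\bar l_ie^{-\gamma_it}\bigl(\tilde M_i(t)-\tilde M_i(s)\bigr).
\]
So $|Y^\eps|\le\nu+S(\sqrt\eps M)$, and by~\eqref{eq:delay} an overload implies $G(M)\ge0$.

Following~\cite{Hajek}, take an independent Brownian motion $W'$ and put $B_i^\pm=M_i\pm\int(1-a_i^2)^{1/2}dW_i'$. By L\'evy's characterization, $B^+$ and $B^-$ are standard Brownian motions in $\R^m$. Since $M=(B^++B^-)/2$, convexity gives
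\begin{equation}\label{eq:hajek}
P_\ell\le\Ex(1+G(M))_+\le\Ex(1+G(W))_+ .
\end{equation}

\emph{Step 2: an exponential moment.} The Bou\'e-Dupuis formula~\cite{BD} states that, for bounded measurable $H$,
\[
\log\Ex e^{H(W)}=\sup_v\Ex\Bigl(H\Bigl(W+\int_0^\cdot v\,dt\Bigr)-\tfrac12\|v\|_2^2\Bigr),
\]
where $v$ ranges over progressively measurable processes with $\Ex\|v\|_2^2<\infty$. Apply it to $H=G\wedge n$, bound the right side by Lemma~\ref{lm:key} with $u=\sqrt\eps\,v$, and let $n\to\infty$. This yields
\begin{equation}\label{eq:mgf}
\log\Ex e^{G(W)}\le k_1-\beta^2/2 .
\end{equation}

\emph{Step 3: from the moment to the tail.} We need the inequality of~\cite[Theorem 1.4]{GMRS} on Wiener space, and include the argument. Ehrhard's inequality~\cite{Ehrhard}, \cite[Section 4.2]{Bogachev} states that, for nonempty convex Borel sets $B_0,B_1$ and $s\in[0,1]$,
\[
\Phi^{-1}\bigl(\Prob(W\in(1-s)B_0+sB_1)\bigr)\ge(1-s)\Phi^{-1}\bigl(\Prob(W\in B_0)\bigr)+s\,\Phi^{-1}\bigl(\Prob(W\in B_1)\bigr).
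\]
Applied to sublevel sets of $G$, it shows that the nondecreasing function $\vartheta(x)=\min\{y:\Prob(G(W)\le y)\ge\Phi(x)\}$ is convex. If $\xi$ is standard normal, $\vartheta(\xi)$ has the law of $G(W)$. By a shift of $\xi$ and Jensen's inequality,
\[
\Ex e^{\vartheta(\xi)}=\Ex e^{\vartheta(\xi+x)-x\xi-x^2/2}\ge e^{\vartheta(x)-x^2/2}.
\]
With~\eqref{eq:mgf} and monotonicity, this gives $\vartheta(x)\le k_1+(x_+^2-\beta^2)/2$ for all $x$.

Suppose that $\beta^2\ge4(k_1+1)$, and let $y=(\beta^2-2k_1-2)^{1/2}\ge\beta/\sqrt2$. By~\eqref{eq:hajek},
\[
P_\ell\le\tfrac12\Ex(\xi_+^2-y^2)_+=\int_y^\infty x\bar\Phi(x)\,dx\le\bar\Phi(y)\le\sqrt2\,e^{k_1+1}\bar\Phi(\beta).
\]
We used that $x\bar\Phi(x)\le\Phi'(x)$ and that $xe^{x^2/2}\bar\Phi(x)$ is increasing. For smaller $\beta$, we have $P_\ell\le1\le\bar\Phi(\beta)/\bar\Phi(2\sqrt{k_1+1})$. This proves the upper bound.

\emph{Step 4: lower bound.} For the OU process, $\sqrt{\Theta^\eps(T)}\ge\ip{f_*}{\nu+\sqrt\eps Z}$. The right side is Gaussian. Its mean is $1-\ip{f_*}{\cG u_*}=1-2\omega/\lambda$, and its variance is $\eps\|\cG^*f_*\|_2^2=2\eps\omega/\lambda^2$. So it exceeds $1$ with probability $\bar\Phi(\beta)$.
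\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:prefactor}]
\emph{Step 1: the explicit bound.} The process $Z^d$ has covariance operator $\cG J_d\cG^*\le\cV$, where $J_d$ is multiplication by $1_{[d,T]}$. Its eigenvalues thus satisfy $\kappa_j^d\le\kappa_j$. By~\eqref{eq:delay} and the Karhunen-Lo\`eve expansion,
\[
\frac\lambda{2\eps}\Theta^\eps(T-d)=y_0+\sum_{j\ge1}H_j(\xi_j),\qquad H_j(x)=\frac\lambda2\Bigl(y_j+\sqrt{\kappa_j^d}\,x\Bigr)^2,
\]
with constants $y_j$ and independent standard normal $\xi_j$. Let $m_j=\sup_x(H_j(x)-x^2/2)$. Then
\begin{equation}\label{eq:sum}
y_0+\sum_jm_j=\frac1\eps\sup_u\Bigl(\frac\lambda2\nr{\nu+\cG J_du}^2-\frac12\|u\|_2^2\Bigr)\le\frac{\lambda/2-\omega}\eps
\end{equation}
by~\eqref{eq:square2}, with equality for $d=0$.

A Gaussian integral gives $\Ex e^{H_j(\xi_j)-m_j}=(1-\lambda\kappa_j^d)^{-1/2}$ whenever $\lambda\kappa_j^d<1$, and in particular for $j\ge2$. For $j=1$ we have $H_1(\xi_1)-m_1\le\xi_1^2/2$, and $\Prob(\xi_1^2/2\ge x)\le e^{-x}$ for all real $x$. Conditioning on $(\xi_j)_{j\ge2}$, we obtain
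\[
\Prob\bigl(\Theta^\eps(T-d)\ge1-s\bigr)\le\Pi\,e^{-\omega/\eps+\lambda s/(2\eps)}.
\]
By~\eqref{eq:ode}, $(\Theta^\eps)'\ge-\Theta^\eps/\tau$. So an overload forces $\Theta^\eps(iT/n)\ge1-T/(n\tau)$ for some $i\in\{1,\dots,n\}$. The union bound with $n=\lceil\lambda T/(2\tau\eps)\rceil$ gives~\eqref{eq:cert}.

\emph{Step 2: reduction to time $T$.} Let $\mu+x$ be the optimal path, $\theta$ its temperature, and $q=\bar L^{-1}u_*$. Then $x'=-Dx+\bar L^2q$, $q'=Dq-\lambda c^\top f_*E_\tau/\tau$ and $q(T)=0$. Differentiation shows that
\[
\tfrac12|u_*|^2-q\cdot Dx+\frac\lambda{2\tau}E_\tau\,(f_*^2-\theta)
\]
is constant. Comparing its values at $0$ and $T$ gives $f_*(T)^2-1=\tau|u_*(0)|^2/\lambda$. This is positive, by the proof of Lemma~\ref{lm:growth}(i). So every minimizer in Lemma~\ref{lm:end} has $|f(T)|>1$.

Let $\mathcal B$ be the closed set of paths that have temperature $1$ and $|f|\le1$ at the same instant. If some path in $\mathcal B$ had cost at most $\omega$, delaying it would give a minimizer with $|f(T)|\le1$. By goodness, $\inf_{\mathcal B}\IP>\omega$. If the line overheats but $\Theta^\eps(T)<1$, then $X^\eps\in\mathcal B$, as one sees at the last time with $\Theta^\eps=1$. The LDP therefore gives, for some $a>0$,
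\[
P_\ell=\Prob(\Theta^\eps(T)\ge1)+O(e^{-(\omega+a)/\eps}).
\]

\emph{Step 3: asymptotics at time $T$.} For $\nu=0$ we have $\Theta^\eps(T)=\eps\sum_j\kappa_j\xi_j^2$. Zolotarev's theorem~\cite{Zolotarev} states that, for summable weights with $\kappa_1>\kappa_2$, $\Prob(\sum_j\kappa_j\xi_j^2\ge x)\sim\Pi\,\Prob(\kappa_1\xi_1^2\ge x)$ as $x\to\infty$. This proves the claim in that case.

For $\nu>0$ we tilt the measure, as in~\cite{BR}. Let $V=(\Theta^\eps(T)-1)/(2\eps)$. By Step 1 with $d=0$, $\Ex e^{\lambda V}=\cD(\lambda)^{-1/2}e^{-\omega/\eps}$. Let $\hat\Prob$ have density proportional to $e^{\lambda V}$, so that
\[
\Prob(\Theta^\eps(T)\ge1)=\cD(\lambda)^{-1/2}e^{-\omega/\eps}\;\hat\Ex\bigl[e^{-\lambda V};V\ge0\bigr].
\]
Under $\hat\Prob$ the current is $f_*+\sqrt\eps\hat Z$, where $\hat Z$ is centered Gaussian with covariance $\cV(I-\lambda\cV)^{-1}$. Hence $V=\xi/\sqrt\eps+\frac12\nr{\hat Z}^2$, where $\xi=\ip{f_*}{\hat Z}$ has variance
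\[
s^2=\nu^2\ip1{\cV(I-\lambda\cV)^{-3}1}=\tfrac12\nu^2(\lambda F)''.
\]
Write $\hat Z=\xi z+Z_\perp$, with $z$ deterministic and $Z_\perp$ independent of $\xi$. Discard the event $\sqrt\eps\nr z\nr{\hat Z}>\frac12$, which has probability $O(\eps)$. Given $Z_\perp$, what remains is an interval of values of $\xi$, on which
\[
\sqrt\eps\,\partial V/\partial\xi=1+\sqrt\eps\ip z{\hat Z}\in[\tfrac12,\tfrac32].
\]
The corresponding conditional density of $V$, divided by $\sqrt\eps$, is thus at most $2(2\pi s^2)^{-1/2}$. It converges pointwise to $(2\pi s^2)^{-1/2}$, because a fixed value of $V$ is taken at $\xi=O(\sqrt\eps)$. By dominated convergence, $\hat\Ex[e^{-\lambda V};V\ge0]\sim\sqrt\eps/(\lambda\sqrt{2\pi s^2})$. This gives~\eqref{eq:sharp}.
\end{proof}

\end{document}
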